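# Primal Decomposition over Time-Varying Graphs with an Optimal Last-Iterate Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider agents that minimize a sum of private convex, possibly nonsmooth, costs under local and coupling constraints. When links are activated independently at random, primal decomposition with a large enough penalty is known to converge almost surely, without averaging the local solutions. We give a primal decomposition algorithm whose current iterate has cost error and constraint violation $O(1/t)$ almost surely. Each iteration uses one local problem and one communication round. The result holds for every choice of the algorithm's parameters and covers independent, Markovian and deterministic jointly connected graphs, with a variant for directed graphs. The rate requires only that a Lagrange multiplier exists, and convergence requires no constraint qualification. A multi-round version attains an error linear in the mixing time of the network, even when that time is unknown. A lower bound shows that this is optimal, up to an absolute constant, among zero-respecting algorithms.

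## I. Introduction

In constraint-coupled optimization, each agent of a network controls its own decision variable, and all agents draw on common resources. Vehicle charging and cooperative predictive control are typical examples. Local solutions are often applied as they are computed, so guarantees on the current iterate are of particular interest.

Camisa, Farina, Notarnicola and Notarstefano [1], building on [2], proved such a guarantee for nonsmooth convex problems over random graphs. Their algorithm, DPD-TV, converges almost surely in cost, and the limit points of its local solutions are optimal. The theorem assumes Slater's condition, independent link activations, and a penalty larger than the $\ell_1$ norm of an optimal multiplier. Its rates concern the best expected cost so far. They are $O(1/\log t)$ for step-sizes of order $1/t$, and $O(1/\sqrt t)$ for a constant step-size tuned to the horizon.

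Other methods for time-varying graphs rely on averaging or on more structure. Dual subgradient schemes [3], [4] recover primal solutions by running averages. Randomized ADMM [5], [6] attains $O(1/t)$ in expectation for averaged iterates, with linear constraints and random activations in a fixed graph. The primal-dual method of [7] attains an averaged $O(1/t)$ rate for smooth constraints, using a growing number of communication rounds per iteration. Kim and Ahn [8] obtain an averaged dual $O(1/t)$ rate for strongly convex costs. Optimal complexities are known for nonsmooth consensus problems over time-varying graphs [9], and for smooth, strongly convex problems with affine coupling over fixed graphs [10].

Our construction draws on several known ideas. Smoothing with a vanishing parameter gives non-averaged $O(1/t)$ rates in centralized optimization [11], [12]. Acceleration can be viewed as a game against an optimistic online learner [13], [14]. Unknown constants can be absorbed by regularizers that grow with the observed variation [15] or grow faster than quadratically [16]. Second-order dynamic average consensus is due to [17], and gain estimates for time-varying consensus are used in [18].

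In this paper we propose an algorithm that strengthens the main theorem of [1] in both its conclusion and its hypotheses. Its current iterate satisfies an $O(1/t)$ bound, almost surely and uniformly in time, and its resource allocations converge. No penalty threshold, independence or knowledge of the network is needed. The main observation is that the error caused by the network is controlled by the variation of the local multipliers. Each agent can observe this variation and offset it by softening its own penalty. We then determine the optimal dependence of the error on the network and on the problem data.

Section II presents the set-up, the algorithm and the main theorem. Section III studies the tracking step, and Section IV proves the theorem and compares it with earlier work. Section V treats optimal rates and directed graphs. Section VI gives a periodic graph on which DPD-TV fails.

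*Notation.* Norms are Euclidean, vector inequalities are componentwise, and $[\cdot]_+$ is the positive part. We write $y=(y_1,\dots,y_N)$ for a stack of vectors in $\mathbb R^S$, on which $N\times N$ matrices act blockwise. We set $P=I-\mathbf 1\mathbf 1^\top/N$ and $W^{t:k}=W^t\cdots W^k$, with $W^{k-1:k}=I$.

## II. Optimization Set-up and Distributed Algorithm

### A. Constraint-Coupled Optimization

The $N$ agents must solve

$$
\min_{x_1\in X_1,\dots,x_N\in X_N}\ \sum_{i=1}^N f_i(x_i)\qquad\text{subj. to}\quad\sum_{i=1}^N g_i(x_i)\le 0, \tag{1}
$$

where $X_i\subset\mathbb R^{n_i}$, $f_i:\mathbb R^{n_i}\to\mathbb R$ and $g_i:\mathbb R^{n_i}\to\mathbb R^S$ are known only to agent $i$.

**Assumption II.1.** Each $X_i$ is convex and compact, each $f_i$ and each component of $g_i$ is convex, and (1) is feasible.

Let $f^\star$ be the optimal cost, and let $G>0$ bound every $\|g_i\|$ on $X_i$. Define

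$$
q_i(\mu)=\min_{x_i\in X_i}\big(f_i(x_i)+\mu^\top g_i(x_i)\big),\qquad \Delta=f^\star-\sum_i q_i(0)\ge0 .
$$

A *Lagrange multiplier* is a vector $\mu^\star\ge0$ with $\sum_i q_i(\mu^\star)=f^\star$. Slater's condition guarantees that one exists.

An *optimal allocation* is a vector $y^\star$ with $\sum_i y_i^\star=0$ and $g_i(x_i^\star)\le y_i^\star$ for all $i$, for some optimal solution $x^\star$. The choice $y^\star=P(g_1(x_1^\star),\dots,g_N(x_N^\star))$ gives one with $\|y^\star\|^2\le NG^2$.

### B. Communication Model

In round $t\ge1$, agent $i$ receives messages from a set $\mathcal N_i^t$ of neighbors. It combines them using a doubly stochastic matrix $W^t$, where $W^t_{ij}=0$ unless $j\in\mathcal N_i^t\cup\{i\}$. These matrices may be random and are adapted to a filtration $\{\mathcal F^t\}$.

**Assumption II.2.** There is an integer $\tau\ge1$ such that, for all $t\ge0$ and all $v\perp\mathbf 1$,

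$$
\mathbb E\big[\|W^{t+\tau:t+1}v\|^2\mid\mathcal F^t\big]\le\tfrac14\|v\|^2 .
$$

We call $\tau$ the *mixing time*. On undirected graphs one can use the lazy Metropolis weights $W^t_{ij}=1/(2\max\{|\mathcal N_i^t|,|\mathcal N_j^t|\})$ for $j\in\mathcal N_i^t$.

**Lemma II.3.** With these weights, Assumption II.2 holds if there are $B$ and $p>0$ such that, given any $\mathcal F^t$, the union of the next $B$ graphs is connected with probability at least $p$.

*Proof.* Since $0\preceq W^t\preceq I$,

$$
\|W^tv\|^2\le\|v\|^2-\sum_{i<j}W^t_{ij}(v_i-v_j)^2. \tag{2}
$$

Thus a product of $B$ such matrices preserves $\|v\|$ only if $v$ is constant across every edge of the union graph. There are finitely many such products. Those with connected union therefore contract $\mathbf 1^\perp$ by a common factor $\nu<1$. Every $B$ rounds then contract by $1-p(1-\nu^2)$ in conditional mean square. ∎

The lemma covers deterministic sequences that are jointly connected over windows of bounded length. It also covers finite irreducible Markov chains of graphs with connected union.

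In the model of [1], the edges of a connected graph with maximum degree $d_{\max}$ are independently active with probabilities $\sigma_{ij}>0$. Taking expectations in (2) gives $\tau=\lceil3d_{\max}/\lambda_2(L_\sigma)\rceil$, where $L_\sigma$ is the Laplacian with weights $\sigma_{ij}$.

### C. Distributed Algorithm Description

We call the algorithm Accelerated Primal Decomposition with Tracking (APD-T). Agent $i$ holds an allocation $y_i^t$, which it may exceed at a price that increases with time. It accumulates its multipliers in $u_i^t$. The variables $a_i^t$ and $z_i^t$ track the network averages of $\mu^t$ and $u^t+\mu^t$. Resources then move toward the agents whose accumulated multipliers are above average. The parameters $\eta,\gamma>0$ are common to all agents and otherwise arbitrary.

---

**Algorithm APD-T** (agent $i$)

**Initialization:** $y_i^1=w_i^1=\mu_i^0=u_i^0=a_i^0=z_i^0=0$ and $\beta_i^1=\eta$.

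**For** $t=1,2,\dots$

**Compute** a primal-dual solution $((x_i^t,\rho_i^t,b_i^t),\mu_i^t)$ of

$$
\begin{aligned}
\min_{x_i\in X_i,\ \rho_i\in\mathbb R^S,\ b_i\ge\beta_i^t}\quad& f_i(x_i)+\frac{t\|\rho_i\|^2}{2b_i}+\frac{(b_i-\beta_i^t)^2}{4\gamma t}\\
\text{subj. to}\quad&\mu_i:\ \ g_i(x_i)\le y_i^t+\rho_i ,
\end{aligned}\tag{3}
$$

and set $\delta_i^t=\mu_i^t-\mu_i^{t-1}$ and $u_i^t=u_i^{t-1}+\mu_i^t$.

**Gather** two vectors from each neighbor and form

$$
a_i^t=\sum_jW_{ij}^t\big(a_j^{t-1}+\delta_j^t\big),\qquad z_i^t=\sum_jW_{ij}^t\big(z_j^{t-1}+a_j^{t-1}+2\delta_j^t\big). \tag{4}
$$

**Update**

$$
w_i^{t+1}=\eta\,(u_i^t+\mu_i^t-z_i^t), \tag{5}
$$

$$
y_i^{t+1}=y_i^t+\frac{w_i^{t+1}-y_i^t}{t+1},\qquad \beta_i^{t+1}=\beta_i^t+\gamma\|\delta_i^t\|^2. \tag{6}
$$

---

The local state has size $O(S)$, and $f_i$, $X_i$ and $x_i^t$ are never transmitted. The allocation is a running mean of the vectors $w_i^t$, but $x_i^t$ is simply the solution of the current local problem.

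We measure the error by

$$
e_M^t=\sum_{i=1}^N\big(f_i(x_i^t)+M\|\rho_i^t\|\big)-f^\star,\qquad M\ge0 .
$$

This is analogous to the penalized cost of [1], except that $M$ does not enter the algorithm.

**Theorem II.4.** Let Assumptions II.1 and II.2 hold, and run APD-T with any $\eta,\gamma>0$.

(i) Almost surely, $\sum_if_i(x_i^t)\to f^\star$, $\rho^t\to0$, and every limit point of $\{x^t\}$ is an optimal solution of (1).

Suppose in addition that a Lagrange multiplier $\mu^\star$ exists.

(ii) For every $M\ge\|\mu^\star\|$ we have $e_M^t\ge0$ and

$$
\mathbb E\Big[\sup_{t\ge1}\ t\,e_M^t\Big]\le N\Big(\frac{G^2}{\eta}+\eta M^2+10\gamma M^4+\frac{4608\,\eta^2\tau^8}{\gamma}\Big). \tag{7}
$$

In particular, almost surely,

$$
\Big|\sum_if_i(x_i^t)-f^\star\Big|=O(1/t),\qquad\Big\|\Big[\sum_ig_i(x_i^t)\Big]_+\Big\|=O(1/t).
$$

(iii) Almost surely, $y^t$ converges to an optimal allocation.

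The supremum in (7) is inside the expectation, so a single random constant bounds $t\,e_M^t$ at all times. For deterministic graphs the bound is deterministic. Section V improves its dependence on $\tau$ to the optimal one.

### D. Preliminaries on the Local Problem

Define

$$
\psi_\beta(\mu)=\frac\beta2\|\mu\|^2+\frac\gamma4\|\mu\|^4=\max_{b\ge\beta}\Big\{\frac b2\|\mu\|^2-\frac{(b-\beta)^2}{4\gamma}\Big\}, \tag{8}
$$

$$
H_i^t(\mu)=t\,q_i(\mu)-t\,\mu^\top y_i^t-\psi_{\beta_i^t}(\mu).
$$

For $t=0$ we set $\beta_i^0=\eta$ and $H_i^0=-\psi_\eta$.

**Lemma II.5.** For all $t\ge0$ and $\mu\ge0$,

$$
H_i^t(\mu)\le H_i^t(\mu_i^t)-\frac{\beta_i^t}2\|\mu-\mu_i^t\|^2-\frac\gamma{12}\|\mu-\mu_i^t\|^4. \tag{9}
$$

For all $t\ge1$ and $M\ge0$,

$$
t\big(f_i(x_i^t)+M\|\rho_i^t\|\big)\le H_i^t(\mu_i^t)+\frac{\beta_i^t}2M^2+\frac\gamma4M^4. \tag{10}
$$

*Proof.* Problem (3) is convex, coercive and strictly feasible, so it has a primal-dual solution and no duality gap. Minimizing its Lagrangian over $x_i$, $\rho_i$ and $b_i$, and using (8), shows that its dual function is $H_i^t/t$. Hence $\mu_i^t$ maximizes $H_i^t$ over $\mu\ge0$, which is also true for $t=0$. Moreover, for $t\ge1$,

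$$
H_i^t(\mu_i^t)=tf_i(x_i^t)+\frac{t^2\|\rho_i^t\|^2}{2b_i^t}+\frac{(b_i^t-\beta_i^t)^2}{4\gamma}.
$$

Now (10) follows from (8) and the inequality $tM\|\rho\|\le t^2\|\rho\|^2/(2b)+bM^2/2$.

The function $H_i^t+\psi_{\beta_i^t}$ is concave. By optimality of $\mu_i^t$, the difference $H_i^t(\mu_i^t)-H_i^t(\mu)$ is therefore at least the Bregman divergence of $\psi_{\beta_i^t}$ from $\mu_i^t$ to $\mu$. Put $v=\mu-\mu_i^t$ and $c=v^\top\mu_i^t$. The divergence of $\frac14\|\cdot\|^4$ is

$$
\tfrac12\|\mu_i^t\|^2\|v\|^2+\tfrac14\big(2c+\|v\|^2\big)^2\ \ge\ \tfrac32c^2+c\|v\|^2+\tfrac14\|v\|^4\ \ge\ \tfrac1{12}\|v\|^4 .
$$

This gives (9). ∎

By (9) the multiplier $\mu_i^t$ is unique, and it depends only on $W^1,\dots,W^{t-1}$. Since $H_i^t(\mu_i^t)\ge H_i^t(0)$ and $q_i(\mu)\le q_i(0)+G\|\mu\|$, we have $\eta\|\mu_i^t\|\le2t(G+\|y_i^t\|)$. By induction, the iterates at any fixed time are bounded by a deterministic constant, so all their moments are finite.

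## III. Tracking over Time-Varying Graphs

A central coordinator that knew $\mu^t$ in advance could use $w^t=\eta Pu^t$. In this section we bound the deviation from that choice. Define

$$
r^t=Pu^t-\frac{w^t}\eta,\qquad R^t=\sum_{k=1}^t\|r^k\|^2,\qquad V_i^t=\sum_{k=1}^t\|\delta_i^k\|^2 .
$$

**Proposition III.1.** Under Assumption II.2, for all $t\ge1$ and with $\Gamma=4\tau^2$,

$$
\sum_iw_i^t=0,\qquad \mathbb E R^t\le\Gamma^2\sum_i\mathbb E V_i^t . \tag{11}
$$

*Proof.* By induction on (4),

$$
a^t=\sum_{k=1}^tW^{t:k}\delta^k,\qquad z^t=\sum_{k=1}^t(t-k+2)\,W^{t:k}\delta^k. \tag{12}
$$

We also have $u^t+\mu^t=\sum_{k=1}^t(t-k+2)\delta^k$. The matrices preserve sums, so (5) gives $\sum_iw_i^{t+1}=0$. Therefore $w^t=Pw^t$. Using $u^t=u^{t-1}+\mu^{t-1}+\delta^t$, we obtain

$$
r^t=P\delta^t+Pz^{t-1}=\sum_{k=1}^t(t-k+1)\,W^{t-1:k}P\delta^k .
$$

The vector $\delta^k$ is $\mathcal F^{k-1}$-measurable, and every $W^t$ is nonexpansive and commutes with $P$. Repeated use of Assumption II.2 gives

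$$
\mathbb E\|W^{t-1:k}P\delta^k\|^2\le4^{-\lfloor(t-k)/\tau\rfloor}\,\mathbb E\|\delta^k\|^2 .
$$

By Minkowski's inequality, the sequence $(\mathbb E\|r^t\|^2)^{1/2}$ is bounded by the convolution of $(\mathbb E\|\delta^t\|^2)^{1/2}$ with the kernel $(n+1)2^{-\lfloor n/\tau\rfloor}$, $n\ge0$. This kernel has sum $3\tau^2+\tau\le\Gamma$. Young's convolution inequality now gives (11). ∎

The rest of the analysis uses the network only through (11). Since $t\,y^t=\sum_{k\le t}w^k$, the allocations always sum to zero. Consequently,

$$
\sum_ig_i(x_i^t)\le\sum_i\rho_i^t,\qquad\Big\|\Big[\sum_ig_i(x_i^t)\Big]_+\Big\|\le\sum_i\|\rho_i^t\|. \tag{13}
$$

## IV. Analysis of APD-T

### A. Two Pathwise Inequalities

For an optimal allocation $y^\star$, define

$$
E^t(y^\star)=\sum_iH_i^t(\mu_i^t)-tf^\star+\frac1{2\eta}\|\eta Pu^t-y^\star\|^2 .
$$

Note that $E^0(y^\star)=\|y^\star\|^2/(2\eta)$.

**Lemma IV.1.** For all $t\ge1$,

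$$
E^t(y^\star)\le E^{t-1}(y^\star)+\frac\eta2\|r^t\|^2-\sum_i\Big(\frac{\beta_i^{t-1}}2\|\delta_i^t\|^2+\frac\gamma{12}\|\delta_i^t\|^4\Big). \tag{14}
$$

*Proof.* Since $\beta_i^t\ge\beta_i^{t-1}$, we have

$$
H_i^t(\mu_i^t)\le H_i^{t-1}(\mu_i^t)+q_i(\mu_i^t)-(\mu_i^t)^\top w_i^t .
$$

Bound the first term by (9), and the second by $q_i(\mu_i^t)\le f_i(x_i^\star)+(\mu_i^t)^\top y_i^\star$. Both $y^\star$ and $w^t$ sum to zero. Hence $\sum_iH_i^t(\mu_i^t)-tf^\star$ increases by at most $(P\mu^t)^\top(y^\star-w^t)$ minus the sum in (14).

The last term of $E^t$ increases by exactly

$$
(P\mu^t)^\top(\eta Pu^t-y^\star)-\frac\eta2\|P\mu^t\|^2 .
$$

The terms involving $P\mu^t$ add up to $\eta(P\mu^t)^\top r^t-\frac\eta2\|P\mu^t\|^2$, which is at most $\frac\eta2\|r^t\|^2$. ∎

The next lemma shows that the negative terms in (14) are quadratic in $V_i^t$. The expected tracking error in (11) is only linear in $V_i^t$, which is why the agents need not know $\tau$.

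**Lemma IV.2.** For all $t\ge1$ and $M\ge0$,

$$
t\,e_M^t+\frac\gamma{72}\sum_i(V_i^t)^2\le A_M+\frac\eta2R^t,\qquad A_M=N\Big(\frac{G^2}{2\eta}+\frac{\eta M^2}2+5\gamma M^4\Big). \tag{15}
$$

*Proof.* Fix $i$ and put $d_k=\|\delta_i^k\|^2$, with $d_0=V_i^0=V_i^{-1}=0$. Then

$$
(V_i^t)^2=\sum_{k=1}^t\big(d_k^2+2d_kd_{k-1}+2d_kV_i^{k-2}\big)\le\sum_{k=1}^t\big(3d_k^2+2d_kV_i^{k-2}\big).
$$

Since $\beta_i^{k-1}=\eta+\gamma V_i^{k-2}$, it follows that

$$
\sum_{k=1}^t\Big(\frac{\beta_i^{k-1}}2d_k+\frac\gamma{12}d_k^2\Big)\ge\frac\gamma{36}(V_i^t)^2 .
$$

Sum (14) for an optimal allocation with $\|y^\star\|^2\le NG^2$. Then apply (10) and $\beta_i^t\le\eta+\gamma V_i^t$ to get

$$
t\,e_M^t\le\frac{NG^2}{2\eta}+\frac\eta2R^t+\sum_i\Big(\frac{\eta M^2}2+\frac{\gamma M^4}4+\frac{\gamma M^2}2V_i^t-\frac\gamma{36}(V_i^t)^2\Big).
$$

The inequality $\frac12M^2V\le\frac1{72}V^2+\frac92M^4$ completes the proof. ∎

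### B. Proof of Theorem II.4

Set

$$
D_t=\frac\eta2\,\mathbb ER^t,\qquad Q_t=\frac\gamma{144}\sum_i\mathbb E(V_i^t)^2 .
$$

*Proof of (i).* Since $e_0^t\ge-\Delta$, inequality (15) gives $2Q_t\le A_0+t\Delta+D_t$. By (11) and the Cauchy–Schwarz inequality, $D_t^2$ is at most a constant times $Q_t$. Hence $D_t=O(\sqrt t)$, and so $\mathbb E\sum_j2^{-j}R^{2^j}<\infty$. As $R^t$ is nondecreasing, $R^t/t\to0$ almost surely.

On this event, (15) gives $\limsup_te_M^t\le0$ for every $M\ge0$. Thus $M\limsup_t\sum_i\|\rho_i^t\|\le\Delta$ for every $M$, which forces $\rho^t\to0$. By (13) and continuity, every limit point of $\{x^t\}$ is feasible and has cost at most $f^\star$. It is therefore optimal. Compactness then gives convergence of the cost.

*Proof of (ii).* By (13) and the definition of $\mu^\star$,

$$
f^\star\le\sum_if_i(x_i^t)+\|\mu^\star\|\sum_i\|\rho_i^t\|. \tag{16}
$$

So $e_M^t\ge0$, and (15) gives $2Q_t\le A_M+D_t$. Next, combine (11) with

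$$
\frac{\eta\Gamma^2}2V\le\frac\gamma{144}V^2+\frac{9\eta^2\Gamma^4}\gamma .
$$

This gives $D_t\le Q_t+A'$, where $A'=9N\eta^2\Gamma^4/\gamma$. The two inequalities imply $D_t\le A_M+2A'$ for all $t$. By monotone convergence, $R^\infty=\lim_tR^t$ satisfies $\frac\eta2\mathbb ER^\infty\le A_M+2A'$. Using (15) once more,

$$
\mathbb E\Big[\sup_t\ t\,e_M^t\Big]\le A_M+\frac\eta2\,\mathbb ER^\infty\le2A_M+2A' .
$$

For $\Gamma=4\tau^2$ this is (7).

If $M>0$ and $M\ge2\|\mu^\star\|$, then (16) gives $\sum_i\|\rho_i^t\|\le2e_M^t/M$ and $|\sum_if_i(x_i^t)-f^\star|\le e_M^t$. Together with (13), these prove the two rates.

*Proof of (iii).* We use an Opial-type argument, in the form applied to Nesterov's method in [19]. Fix a sample path on which (i) holds and $R^\infty<\infty$. By (15), the $V_i^t$ and hence the $\beta_i^t$ are bounded. Therefore

$$
\sum_iH_i^t(\mu_i^t)-tf^\star\ge\sum_iH_i^t(\mu^\star)-tf^\star=-\sum_i\psi_{\beta_i^t}(\mu^\star)
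$$

is bounded below. By (14), $E^t(y^\star)$ converges for every optimal allocation $y^\star$, and $Pu^t$ is bounded. Since $r^t\to0$, the sequences $w^t$ and $y^t$ are also bounded. By (i) and the constraint in (3), every limit point of $\{y^t\}$ is an optimal allocation.

Let $y'$ and $y''$ be two such limit points. The difference $E^t(y')-E^t(y'')$ converges, so $(y'-y'')^\top Pu^t$ converges. Hence $(y'-y'')^\top w^t$ converges, and so does its running mean $(y'-y'')^\top y^t$. Passing to the two subsequences gives $(y'-y'')^\top y'=(y'-y'')^\top y''$. Thus $y'=y''$. ∎

### C. Comparison with Existing Works

Part (i) gives the conclusions of the main theorem of [1] without Slater's condition, independence or a bound on the multiplier. Parts (ii) and (iii) have no counterpart there. The price is a message of two vectors instead of one, and a nonlinear penalty in the local problem. Section VI shows that DPD-TV itself does not converge in this generality.

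Unlike the $O(1/t)$ bounds of [5]–[8], the bound (7) concerns the current primal iterate and holds almost surely. It needs no fixed underlying graph, no smoothness, no strong convexity and no growing number of rounds per iteration.

The closest optimal result is that of Kovalev, Borodich, Gasnikov and Feoktistov [9]. They solve nonsmooth consensus problems in $O(\chi/\varepsilon)$ rounds, when every round contracts disagreement by $1-1/\chi$, and they prove a matching lower bound. Their method is tuned using $\chi$ and returns an average of its iterates. It needs only subgradients, whereas we solve local problems exactly, as in [1]. We are not aware of an earlier last-iterate $O(1/t)$ rate for problem (1) under Assumptions II.1 and II.2.

## V. Optimal Rates and Further Discussion

### A. Linear Dependence on the Mixing Time

Fix $M>0$ with $M\ge\|\mu^\star\|$, and choose $\eta=G/(20M)$ and $\gamma=G/M^3$. We say that APD-T has *block length* $K$ if the two vectors in (4) are mixed over $K$ consecutive rounds instead of one. This is the usual multi-consensus device.

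**Corollary V.1.** Let Assumptions II.1 and II.2 hold, and let $K\ge\tau$. The iterate available after $T$ rounds satisfies

$$
\mathbb E\,e_M\le42\,NGM\,\frac KT .
$$

*Proof.* The block products satisfy Assumption II.2 with mixing time $1$. The right-hand side of (7) is then less than $42NGM$. The iterate available after $T$ rounds has index $\lfloor T/K\rfloor+1>T/K$. ∎

Knowledge of $\tau$ can be removed by a grid search carried out within the network. For $T$ a power of two, consider the following procedure, which takes $3T$ rounds.

1. For $T$ rounds, run side by side the copies of APD-T with block lengths $K=1,2,4,\dots,T$. Agent $i$ gives the final iterate of copy $K$ the score $J_i^K=f_i(x_i^K)+M\|\rho_i^K\|-q_i(0)\ge0$.
2. For $T$ rounds, mix the scores, obtaining $\hat J^K=W^{2T:T+1}J^K$.
3. For $T$ rounds, run min-consensus on the pairs $(\hat J_i^K,K)$ in lexicographic order. Each agent outputs its part of the copy named by the smallest pair it has seen.

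Each agent solves $O(T)$ local problems, and each message contains $O(\log T)$ vectors.

**Proposition V.2.** Let Assumptions II.1 and II.2 hold, and let $T\ge3\tau$. There is an event $\Omega$ on which all agents select the same copy, with error $\hat e_M$, such that

$$
\mathbb P(\Omega)\ge1-2N^3(T/\tau)^2\,4^{-\lfloor T/\tau\rfloor},\qquad\mathbb E[\hat e_M\mathbf 1_\Omega]\le171\,NGM\,\frac\tau T .
$$

*Proof.* Put $\epsilon=\tau/T\le1/3$. Let $\Omega$ be the event that all entries of $W^{2T:T+1}$ and $W^{3T:2T+1}$ lie within $\epsilon/N$ of $1/N$. For each product, the expected squared Frobenius distance to $\mathbf 1\mathbf 1^\top/N$ is at most $N4^{-\lfloor T/\tau\rfloor}$. Markov's inequality gives the bound on $\mathbb P(\Omega)$.

On $\Omega$ the second product has positive entries. So in step 3 information travels from every agent to every other, and all agents hold the same pair $(\hat J_j^{\hat K},\hat K)$.

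Let $K$ be the power of two in $[\tau,2\tau)$, and let $e_M^K$ be the error of that copy. The scores are nonnegative and satisfy $\sum_iJ_i^K=\Delta+e_M^K$. Hence, on $\Omega$,

$$
(1-\epsilon)(\Delta+\hat e_M)\le N\hat J_j^{\hat K}\le N\hat J_j^K\le(1+\epsilon)(\Delta+e_M^K).
$$

It follows that $\hat e_M\le2e_M^K+3\epsilon\Delta$. Finally, $\Delta=\sum_i(q_i(\mu^\star)-q_i(0))\le NGM$, and Corollary V.1 bounds $\mathbb Ee_M^K$. ∎

This procedure also converges on networks that have no finite mixing time.

**Corollary V.3.** Let Assumption II.1 hold. Let the graphs be undirected, stationary and ergodic, with lazy Metropolis weights. Suppose that the edges of positive probability form a connected graph. If the procedure is repeated with $T=1,2,4,\dots$, then almost surely the agents eventually agree in every run, and $\hat e_M\to0$.

*Proof.* By ergodicity, there is a $B$ such that $B$ consecutive graphs have connected union with positive probability. By Birkhoff's theorem, the starting times of such windows almost surely have a positive limiting density. The gaps between them up to time $6T$ are therefore $o(T)$.

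Each such window contracts $\mathbf 1^\perp$ by the factor $\nu<1$ from Lemma II.3. So the realized matrices of the run with parameter $T$ contract by $1/2$ over every window of some length $\tau_T=o(T)$. Apply Proposition V.2 to this deterministic sequence, continued afterwards by exact averaging. For large $T$ the lower bound on $\mathbb P(\Omega)$ is positive, so $\Omega$ holds and $\hat e_M\le171NGM\tau_T/T$. ∎

### B. A Matching Lower Bound

A lower bound requires some restriction on algorithms, since agents could otherwise transmit their entire data. We use a zero-respecting model in the sense of [20], together with a chain construction of the kind used in [9], [21], [22].

Consider linear programs of the form (1) in which $0\in X_i$ minimizes $f_i$. Initially, agent $i$ *knows* the constraints $s$ with $g_{i,s}(0)\ne0$. An algorithm is *zero-respecting* if it obeys the following rules.

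- Between rounds, an agent may generate any number of points in $X_i$. A component may be nonzero only if it occurs in a constraint that the agent knows.
- The agent learns constraint $s$ only if $g_{i,s}\ne0$ at a point it has generated, or if a current neighbor knows $s$ during a round.
- The agent outputs one of the points it has generated.

Message size and local computation are unlimited.

**Proposition V.4.** Let $N$ be even, let $G,M>0$, and let $T\ge\tau\ge1$ be integers. There are an i.i.d. network satisfying Assumption II.2 and a linear program with the following properties. The program satisfies Assumption II.1 and Slater's condition, with $\|g_i\|\le G$ on $X_i$ and $\|\mu^\star\|=M/2$. With probability at least $1/2$, the output $x$ of any zero-respecting algorithm after $T$ rounds satisfies

$$
\sum_if_i(x_i)-f^\star+M\Big\|\Big[\sum_ig_i(x_i)\Big]_+\Big\|\ge\frac{NGM}{40}\,\frac\tau T. \tag{17}
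$$

*Proof.* In each round, independently, let the graph be complete with probability $\sigma=\min\{1,2/\tau\}$ and empty otherwise. Take $W^t=\mathbf 1\mathbf 1^\top/N$ or $W^t=I$ accordingly. Assumption II.2 holds because $(1-\sigma)^\tau<1/4$.

Put $S=\lceil4T/\tau\rceil$, $\theta=G/(2\sqrt S)$ and $\kappa=M/(2\sqrt S)$. Agent $i$ owns the variables $x_{i,s}\in[0,2]$ with $1\le s\le S$ and $s\equiv i \pmod 2$. For even $i$, let $x_{i,0}=1$ be a constant. Define

$$
g_{i,s}(x_i)=\begin{cases}-\theta x_{i,s},&s\equiv i \pmod 2,\\ \theta x_{i,s-1},&\text{otherwise.}\end{cases}
$$

Let $f_i=\kappa\theta x_{i,S}$ if agent $i$ owns this variable, and $f_i=0$ otherwise.

Write $\xi_s$ for the sum of all the $x_{i,s}$. The problem is to minimize $\kappa\theta\xi_S$ subject to $N/2=\xi_0\le\xi_1\le\dots\le\xi_S$. It is strictly feasible, with $f^\star=\kappa\theta N/2$, $\mu^\star=\kappa\mathbf 1$ and $\|g_i\|\le G$.

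The variable $x_{i,s}$ occurs only in constraints $s$ and $s+1$. By induction, after $m$ nonempty rounds:

- agents with $i\equiv m \pmod 2$ know only constraints $s\le m+1$;
- the other agents know only constraints $s\le m$.

In particular, $x_{i,s}=0$ for all $s>m$. The expected number of nonempty rounds is at most $2T/\tau\le S/2$. By Markov's inequality, with probability at least $1/2$ there are fewer than $S$ of them, and then $\xi_S=0$.

In that case the cost is zero, and the components of $\sum_ig_i(x_i)$ add up to $\theta N/2$. The left-hand side of (17) is therefore at least

$$
-\frac{\kappa\theta N}2+\frac{M\theta N}{2\sqrt S}=\frac{NGM}{8S}.
$$

Since $S\le5T/\tau$, this proves (17). ∎

On this instance, APD-T and the procedure of Section V-A are zero-respecting. Indeed, an agent's vectors vanish outside the constraints it knows. A positive value of a variable occurring in no known constraint would then only increase the cost in (3).

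By (13), the left-hand side of (17) is at most $e_M$. Thus the bound $NGM\tau/T$ is optimal in all five parameters, up to an absolute constant, among bounds that do not depend on $S$. For $N=2$ the network above is an instance of the model of [1].

### C. Directed Graphs

Now let the graphs be deterministic and directed, with strongly connected union over each window of some fixed length. Each agent knows its out-degree, counting a self-loop. Let $C^t_{ij}$ be the reciprocal of the out-degree of $j$ if $j$ sends to $i$, and zero otherwise. Set $\pi^t=C^{t:1}\mathbf 1$.

We use [23, Corollary 2]. It provides constants $c,\underline\pi>0$ and $\lambda\in(0,1)$, and stochastic vectors $\phi^t$, such that

$$
|C^{t:k}_{ij}-\phi_i^t|\le c\lambda^{t-k}\quad(t\ge k),\qquad\pi_i^t\ge\underline\pi. \tag{18}
$$

Run (4) with $C^t$ in place of $W^t$, and replace (5) by

$$
\begin{aligned}
v_i^{t+1}&=u_i^t+\mu_i^t-z_i^t/\pi_i^t,& m^{t+1}&=C^tm^t+\ddot v^{\,t+1},\\
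h^{t+1}&=C^th^t+m^{t+1},& w^{t+1}&=\eta\,(v^{t+1}-h^{t+1}).
\end{aligned}
$$

Here $\ddot v^{\,t}=v^t-2v^{t-1}+v^{t-2}$, and $v^t$, $m^t$, $h^t$ vanish for $t\le1$. The division by $\pi_i^t$ is the push-sum correction, and $h$ restores the zero sum of the allocations. Each iteration still takes one round.

**Proposition V.5.** For this variant, (11) holds with a finite $\Gamma$ depending only on the graphs. Hence Theorem II.4 holds deterministically, with $18\Gamma^4$ in place of $4608\tau^8$.

*Proof.* Call a sequence *controlled* if the sum of its squared norms up to any time $t$ is at most a graph-dependent constant times $\sum_iV_i^t$. The sequence $\delta^t$ is controlled. The property is preserved by sums, delays, uniformly bounded linear maps, and causal convolutions with summable kernels.

Let $\tilde r^t=Pu^t-v^t$. By (12), with $C$ in place of $W$,

$$
\tilde r_i^{t+1}=[P\delta^{t+1}]_i+\frac1{\pi_i^t}\sum_{k=1}^t(t-k+2)\sum_j\Big(C_{ij}^{t:k}-\frac{\pi_i^t}N\Big)\delta_j^k .
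$$

By (18), the difference $C_{ij}^{t:k}-\pi_i^t/N$ is at most $2c\lambda^{t-k}$ in absolute value. So $\tilde r^t$ is controlled. The same then holds for $\sum_jv_j^t=-\sum_j\tilde r_j^t$ and for

$$
\ddot v^{\,t}=P\delta^t-\big(\tilde r^t-2\tilde r^{t-1}+\tilde r^{t-2}\big).
$$

Next, we have

$$
h^t=\sum_{k=1}^t(t-k+1)\,C^{t-1:k}\ddot v^{\,k},\qquad v^t=\sum_{k=1}^t(t-k+1)\,\ddot v^{\,k}.
$$

The matrices $C^t$ preserve sums, so $\sum_iw_i^t=0$. For $t\ge2$,

$$
h_i^t=\phi_i^{t-1}\sum_jv_j^t+\sum_{k=1}^t(t-k+1)\sum_j\big(C_{ij}^{t-1:k}-\phi_i^{t-1}\big)\ddot v_j^{\,k}.
$$

By (18), $h^t$ is controlled. Hence so is $r^t=\tilde r^t+h^t$. ∎

## VI. An Example

We show analytically that the independence assumption of [1] cannot be replaced by Assumption II.2 while keeping the same algorithm. In DPD-TV, agent $i$ minimizes $f_i(x_i)+M\rho_i$ subject to $g_i(x_i)\le y_i^t+\rho_i\mathbf 1$, $x_i\in X_i$ and $\rho_i\ge0$. With $\mu_i^t$ the resulting multiplier, it sets

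$$
y_i^{t+1}=y_i^t+\alpha^t\sum_{j\in\mathcal N_i^t}(\mu_i^t-\mu_j^t).
$$

Let $\{\alpha^t\}_{t\ge0}$ be any step-size sequence decreasing strictly to zero. Take $N=3$, $S=1$ and $M=2$. Agents 1 and 2 have $X_i=\{0\}$ and $f_i=g_i=0$. Agent 3 has $f_3(x)=-x$, $g_3(x)=x$ and $X_3=[-1-\alpha^0,1+\alpha^0]$. Then Slater's condition holds, $f^\star=0$, and $\mu^\star=1<M$.

Let the edge $\{2,3\}$ be always active, and let $\{1,2\}$ be active at even times. Initialize

$$
y_1^0=1,\qquad y_2^0=\sum_{k\ge0}(-1)^k\alpha^k,\qquad y_3^0=-1-y_2^0 .
$$

We claim that $y_1^t=1$ and $y_2^t=\sum_{k\ge t}(-1)^k\alpha^k$ for all $t$. If this holds at time $t$, then $y_2^t$ has sign $(-1)^t$ and $|y_2^t|<\alpha^0$. Thus $\mu_1^t=0$ and $\mu_3^t=1$, while $\mu_2^t$ equals $0$ at even times and $2$ at odd times. Nothing crosses the edge $\{1,2\}$, and $y_2^{t+1}=y_2^t-(-1)^t\alpha^t$. The claim follows by induction.

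Therefore $x_3^t=y_3^t\to-1$, and the cost tends to $1$ instead of $0$. By Lemma II.3, Theorem II.4 applies to APD-T on this network.

## VII. Conclusions

We proved an almost sure $O(1/t)$ rate for the current iterate of a primal decomposition method over time-varying graphs. The method needs no penalty threshold and no knowledge of the network. With several rounds per iteration, its error is $O(NGM\tau/T)$, which is optimal among zero-respecting algorithms.

When $\tau$ is unknown, our optimal bound uses logarithmically many copies of the algorithm. For a single untuned copy we prove only the dependence $\tau^8$ in (7). Whether one copy with messages of size $O(S)$ can achieve linear dependence on an unknown $\tau$ remains open.
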